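\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\title{The Critical Drift for Radial Brownian Flows to Hit the Origin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the stochastic flow in $\R^n$ whose points are all driven by one Brownian motion and are repelled from the origin by a radial drift of size $F(|x|)/|x|$. Lee, Mueller and Neuman proved that an open set hits the origin with positive probability if $F\le cn^{3/4}$, and that no point hits it if $F>Cn$. We close this gap by showing that the transition takes place at $F(0)=n/2$, up to an error which is exponentially small in $n$. The error is really present: the value $n/2$ is critical for $n=1$ and for no $n\geq 2$. The proofs rest on derivative estimates for the time reversed flow, whose radial part is a Bessel process of dimension $n-2F(0)$ when $F$ is constant.
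\end{abstract}

\section{Introduction and results.}

This article determines how strong a radial repulsion must be in order to keep every point of a Brownian flow away from the origin. The answer is summarized in Corollary \ref{cor} below.

\subsection{Bessel Flows on the Line}

We begin with the classical one dimensional case, see \cite[Chapter XI]{RY}. For $a\ge0$ and $x>0$, the solution of
\begin{equation}\label{line}
dX_t=\frac{a}{X_t}\,dt+dB_t,\qquad X_0=x,
\end{equation}
is a Bessel process of dimension $1+2a$. It reaches zero if and only if $a<1/2$. Solutions driven by the same $B$ stay ordered, so the same criterion decides whether some starting point, possibly depending on $B$, reaches zero.

The value $1/2$ has a second meaning. Reversing time in \eqref{line} changes the sign of the drift and gives the Bessel equation of dimension $\delta=1-2a$. A point which reaches zero becomes a solution which leaves zero at a random time. Shekhar and Margarint \cite{SM} studied real and complex Bessel flows of dimension $\delta<0$ near the singular point, for all starting times at once. Their main tool refines an estimate of Rohde and Schramm \cite{RS}: a martingale bounds a power $\lambda>2$ of the derivative of the flow, and an exponent above $2$ is enough for a Borel--Cantelli argument over the $\varepsilon^{-2}$ starting times seen at scale $\varepsilon$. They also control all starting times by restarting a solution at height $\varepsilon$ each time it dies. We will apply these two ideas in $\R^n$, where there is neither an order nor a conformal structure.

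\subsection{Radial Flows in Higher Dimensions}

From now on $n\ge2$ and $B$ is a standard Brownian motion in $\R^n$. Let $F:[0,\infty)\to[0,\infty)$ be bounded and Lipschitz, and put
\[
a=F(0),\qquad b(x)=F(|x|)\frac{x}{|x|^2}.
\]
For $s\ge0$ and $x\ne0$, consider
\begin{equation}\label{forward}
d\varphi_{s,t}(x)=b(\varphi_{s,t}(x))\,dt+dB_t,\qquad \varphi_{s,s}(x)=x.
\end{equation}
After subtracting $B$, this is an ordinary differential equation with a locally Lipschitz coefficient. It can therefore be solved for all $(s,x)$ simultaneously, up to a maximal time $T^{s,x}\in(s,\infty]$. If $T^{s,x}$ is finite, the solution tends to $0$ as $t\uparrow T^{s,x}$.

\begin{definition}
A set $A\subset\R^n\setminus\{0\}$ hits the origin if $T^{0,x}<\infty$ for some $x\in A$.
\end{definition}

A fixed point almost surely does not hit the origin, so hitting can only be caused by exceptional points. The absence of such points is the strong completeness of \eqref{forward} on $\R^n\setminus\{0\}$, in the terminology of \cite{Li}.

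Lee, Mueller and Neuman \cite{LMN} asked which drifts allow hitting. They found constants $c^*,C^*>0$, independent of $n$, with the following property. Let $A$ be at positive distance from the origin. If $F>C^*n$, then almost surely $A$ does not hit the origin. If $F\le c^*n^{3/4}$ and $A$ has nonempty interior, then it does so with positive probability. This leaves open even the order of magnitude of the critical drift, and we know of no later improvement. Our first result is the following condition for the absence of hitting.

\begin{theorem}\label{nohit}
Suppose that
\begin{equation}\label{cond}
a>\frac n2\qquad\text{and}\qquad \Bigl(a-\frac n2\Bigr)^2>(n-1)\,2^{(n-1)/2}e^{-a}.
\end{equation}
Then almost surely $T^{0,x}=\infty$ for all $x\neq0$.
\end{theorem}

For constant $F$, the norm of a solution of the reversed equation is a Bessel process of dimension $\delta=n-2a$. The value $a=n/2$ is known as the strength at which the attraction $-ax/|x|^2$ traps a diffusion at the origin, see \cite{BFGM,FJ}. Together with the case $n=1$, this suggests that hitting should occur exactly when $a<n/2$. Our second result confirms that it occurs there, and shows that it persists slightly beyond.

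\begin{theorem}\label{hit}
There are numbers $p_n>0$, $n\ge2$, satisfying
\begin{equation}\label{rate}
\liminf_{n\to\infty}\frac1n\log p_n\ge-\frac12\log\frac e2,
\end{equation}
such that if $a\le n/2+p_n$, then every nonempty open set $A\subset\R^n\setminus\{0\}$ hits the origin with positive probability.
\end{theorem}

Let $a_-(n)$ be the supremum of those $\alpha$ for which the conclusion of Theorem \ref{hit} holds whenever $F(0)<\alpha$. Let $a_+(n)$ be the infimum of those $\alpha$ for which the conclusion of Theorem \ref{nohit} holds whenever $F(0)>\alpha$. The last expression in \eqref{cond} is less than $n(2/e)^{n/2}e^{-(a-n/2)}$, and $n(2/e)^{n/2}<e$ for all $n$. We thus obtain the following.

\begin{corollary}[The critical drift]\label{cor}
For every $n\ge2$,
\[
\frac n2<a_-(n)\le a_+(n)\le\frac n2+\min\Bigl\{1,\ \sqrt n\,(2/e)^{n/4}\Bigr\}.
\]
As $n\to\infty$,
\[
(2/e)^{n/2+o(n)}\le a_\pm(n)-\frac n2\le (2/e)^{n/4+o(n)}.
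\]
\end{corollary}

In the plane, \eqref{cond} gives $1<a_-(2)\le a_+(2)\le1.55$.

\begin{remark}
We do not decide what happens inside this exponentially small window. In particular, we do not prove that $a_-(n)=a_+(n)$, because we have no comparison principle between different drifts.
\end{remark}

Both proofs follow the cosine of the angle between a solution of the reversed equation and a tangent vector carried along it. When this cosine changes sign, two neighbouring solutions exchange their order of distance from the origin. On the line this is impossible, and in high dimension it is exponentially rare. For Theorem \ref{nohit}, we use its rarity to obtain a derivative estimate with an exponent above $2$. The distortion estimates of \cite{SM} are then replaced by repeated coverings of ellipsoids by balls, a device from dynamical systems \cite{Ru,DO}. For Theorem \ref{hit}, we run a restarted solution and switch to a neighbour whenever the neighbour overtakes it. The gain from switching compensates for a slightly negative $\delta$.

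\section{Proof of Theorem \ref{nohit}.}

We will work with the reversed equation
\begin{equation}\label{backward}
d\psi_{s,t}(x)=-b(\psi_{s,t}(x))\,dt+dB_t,\qquad \psi_{s,s}(x)=x\ne0,
\end{equation}
whose solution is defined until the time $\zeta^{s,x}$ at which it reaches $0$. A path $X$ in $\R^n\setminus\{0\}$, defined on a subinterval of $[0,T]$, solves one of \eqref{forward}, \eqref{backward} if and only if $u\mapsto X_{T-u}$ solves the other one with the driver
\begin{equation}\label{reversal}
\widetilde B_u=B_{T-u}-B_T,\qquad 0\le u\le T.
\end{equation}
For deterministic $T$, this driver is again a Brownian motion.

We will use some standard facts on ordinary differential equations. For either flow, survival up to time $t$ is an open condition on $(s,t,x)$ and the driving path, and the solution is continuous in these data where it is defined. This also gives the measurability of the events considered below. Since $b$ is bounded outside the unit ball, bounded sets have bounded images over bounded time intervals.

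Theorem \ref{nohit} will follow from the next proposition, which is proved in Section \ref{sec-prop}.

\begin{proposition}\label{escape}
Assume \eqref{cond} and let $\lambda=2+a-n/2>2$. There are $r_0>0$ and $C<\infty$, depending on $n$ and $F$, such that for $0<\varepsilon<r\le r_0$,
\[
\P\bigl[\,|\psi_{0,t}(y)|\ge r\text{ for some }0<|y|\le\varepsilon\text{ and some }t<\zeta^{0,y}\bigr]\le C(\varepsilon/r)^{\lambda}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{nohit}]
Fix $T\in\mathbb N$, $r\in(0,r_0]$ and $\alpha\in(1/\lambda,1/2)$. For $h=2^{-j}$, let $E_j$ be the event that
\[
|\varphi_{0,t}(x)|\le h^\alpha\quad\text{for some }|x|\ge r\text{ and some }t\in h\mathbb Z\cap[0,T]\text{ with }t<T^{0,x}.
\]
Reverse time at each grid point $t$ and apply Proposition \ref{escape}. For large $j$ this gives $\P[E_j]\le C(T/h+1)(h^\alpha/r)^\lambda$, which is summable since $\alpha\lambda>1$. So almost surely only finitely many $E_j$ occur.

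Suppose that $T^{0,x}\le T$ for some $|x|\ge r$. Let $t$ be the last grid point strictly before $T^{0,x}$, and let $R=|\varphi_{0,t}(x)|$. The norm of the solution falls to $R/2$ within time $h$ after $t$, and until then the drift is at most $2\|F\|_\infty/R$. Hence
\[
R/2\le\omega(h)+2\|F\|_\infty h/R,
\]
where $\omega$ is the modulus of continuity of $B$ on $[0,T]$. It follows that
\[
R\le\max\bigl\{4\omega(h),\sqrt{8\|F\|_\infty h}\bigr\}.
\]
Almost surely the right side is at most $h^\alpha$ for all large $j$, and then $E_j$ occurs for all large $j$. Thus almost surely there is no such $x$. Let $T\to\infty$ and $r\to0$ along sequences.
\end{proof}

\section{Proof of Proposition \ref{escape}.}\label{sec-prop}

We start with notation and a linearization lemma. They do not require \eqref{cond} and will be used again in Section \ref{sec-hit}. Fix $x\ne0$ and put
\[
Y_t=\psi_{0,t}(x),\qquad \theta_t=Y_t/|Y_t|,\qquad \sigma_t=\int_0^t|Y_u|^{-2}du.
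\]
In the clock $\sigma$, the process $W=\int|Y|^{-1}dB$ is a Brownian motion, and It\^o's formula gives the skew product decomposition
\begin{equation}\label{skew}
d\log|Y|=\theta\cdot dW+\Bigl(\frac n2-1-F(|Y|)\Bigr)d\sigma,\qquad
d\theta=(I-\theta\theta^{\top})\,dW-\frac{n-1}2\,\theta\,d\sigma .
\end{equation}
The first drift is bounded, so the clock runs through all of $[0,\infty)$. In this clock $\theta$ is a Brownian motion on the sphere, independent of $|Y|$.

Define matrices $J$ by
\begin{equation}\label{J}
dJ=-a(I-2\theta\theta^{\top})J\,d\sigma,\qquad J_0=I.
\end{equation}
For constant $F$, this is the derivative of the flow at $x$. The symmetric matrix $-a(I-2\theta\theta^\top)$ has eigenvalues $a,-a,\dots,-a$. The growth rate of a $k$-dimensional volume is at most the sum of the $k$ largest of them. Hence the singular values $s_1\ge\dots\ge s_n$ of $J$ satisfy
\begin{equation}\label{sing}
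s_n\ge e^{-a\sigma},\qquad s_1\cdots s_k\le e^{a(2-k)\sigma}\quad(1\le k\le n).
\end{equation}
For $v_0\ne0$, let $v=Jv_0$ and $c=\theta\cdot v/|v|$. Writing
\[
m(c)=\frac{n-1}{2}-2a(1-c^2),
\]
we get from \eqref{skew} and \eqref{J} that
\begin{equation}\label{cosine}
d\log|v|=\Bigl(a-\frac{n-1}2+m(c)\Bigr)d\sigma,\qquad dc=\sqrt{1-c^2}\,d\beta-c\,m(c)\,d\sigma,
\end{equation}
where $\beta$ is a real Brownian motion orthogonal to $\int\theta\cdot dW$.

Given $\tau>0$ and $K\ge1$, a \emph{step} from $x$ is the evolution up to the stopping time
\[
S=\inf\bigl\{t:\ \sigma_t=\tau\ \text{ or }\ \bigl|\log(|Y_t|/|x|)\bigr|=K\bigr\}\le\tau e^{2K}|x|^2 .
\]
Steps starting at later times are defined by shifting $B$. We note that \emph{steps do not accumulate}: for a given path $B$, the steps which start before a time $t_*$, from points of norm at least $\varepsilon>0$, have durations bounded below. Indeed, such a step either lasts at least $\tau e^{-2K}\varepsilon^2$ or moves $Y$ by at least $(1-e^{-K})\varepsilon$, while the drift is at most $\|F\|_\infty e^K/\varepsilon$ and $B$ is uniformly continuous on $[0,t_*+1]$.

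\begin{lemma}\label{linear}
Let $\eta\in(0,1/2)$ and $M\ge a\tau$. There are $\rho_0=\rho_0(\eta,K,M)\in(0,1/2)$, not depending on $n$ or $F$, and $r_1=r_1(\eta,K,M,\tau,F)>0$ with the following property. If $|x|\le r_1$ and $|y-x|\le\rho_0|x|$, then $\zeta^{0,y}>S$, and $D_t=\psi_{0,t}(y)-Y_t$ satisfies
\[
|D_t|\le\eta|Y_t|,\qquad |D_t-J_tD_0|\le\eta|D_0|\qquad(t\le S).
\]
\end{lemma}

\begin{proof}
The map $\iota(z)=z/|z|^2$ has derivative $(I-2\theta\theta^\top)/|Y|^2$ at $Y$, and its second derivative at $z$ has norm at most $14|z|^{-3}$. The local Lipschitz constant of $b-a\iota$ at $z$ is at most $2\operatorname{Lip}(F)/|z|$. So, as long as $|D|\le|Y|/2$,
\[
\frac{dD}{d\sigma}=-a(I-2\theta\theta^\top)D+\mathcal R,\qquad
|\mathcal R|\le C_0\Bigl(a\frac{|D|}{|Y|}+\operatorname{Lip}(F)|Y|\Bigr)|D|,
\]
with an absolute constant $C_0$. Put $\nu=\eta e^{-M-1}$ and $\xi=2\rho_0e^{M+K+1}$. Choose $\rho_0$ and $r_1$ so that
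\[
\xi\le\eta,\qquad C_0M\xi\le\nu/2,\qquad C_0\tau\operatorname{Lip}(F)e^Kr_1\le\nu/2.
\]
Up to the minimum of $S$ and the first time $|D|=\xi|Y|$, we have $|\mathcal R|\le(\nu/\tau)|D|$. Gronwall's inequality and variation of constants then give
\[
|D|\le e^{a\sigma+1}|D_0|,\qquad |D-JD_0|\le\nu e^{M+1}|D_0|=\eta|D_0|.
\]
The first bound implies $|D|\le\xi|Y|/2$. So the level $\xi|Y|$ is not reached, and both bounds hold up to $S$.
\end{proof}

For the rest of this section, assume \eqref{cond} and put
\[
\gamma=a-\frac n2,\qquad \lambda=2+\gamma,\qquad g=\frac{n-1}{2}\,2^{(n-1)/2}e^{-a}.
\]
Then \eqref{cond} says that $\gamma>0$ and $g<\gamma^2/2$. The bound \eqref{sing} will be enough for $k\ge2$. For $k=1$ we need a test function of the angle, as in the theory of moment Lyapunov exponents \cite{Ar}.

\begin{lemma}\label{test}
There is $G\in C^2[-1,1]$ with $G\ge1$ and
\begin{equation}\label{G}
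\tfrac12(1-c^2)G''(c)+m(c)\bigl(G(c)-cG'(c)\bigr)\le g\,G(c).
\end{equation}
\end{lemma}

\begin{proof}
Let $c_*\in(0,1)$ be the positive zero of $m$, so that $m<0$ exactly on $(-c_*,c_*)$. Let
\[
w(c)=(1-c^2)^{-(n-1)/2}e^{-2ac^2},\qquad\text{so that}\qquad w'(c)=\frac{2c\,m(c)w(c)}{1-c^2}.
\]
Define $G$ by $G(0)=1$, $G'(0)=0$, and
\[
G''(c)=-\frac{2m(c)w(c)}{1-c^2}\quad\text{for }|c|\le c_*,\qquad G''(c)=0\quad\text{for }|c|>c_*.
\]
Then $G$ is $C^2$, even and convex, so $G\ge1$. Since $(G-cG')'=-cG''$, we have $G(c)-cG'(c)=w(|c|\wedge c_*)$. Therefore the left side of \eqref{G} vanishes for $|c|\le c_*$, and is at most $\frac{n-1}2w(c_*)$ elsewhere. Finally, $c_*$ minimizes $w$, so $w(c_*)\le w(1/\sqrt2)=2^{(n-1)/2}e^{-a}$.
\end{proof}

\begin{lemma}\label{moment}
For every $\eta>0$ there are $\tau>0$, $K\ge1$ and $r_2>0$ such that for $0<|x|\le r_2$,
\[
\sum_{k=0}^n\E\bigl[L^{\lambda-k}s_1\cdots s_k\bigr]\le\eta .
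\]
Here $L=|Y_S|/|x|$, the $s_i$ are the singular values of $J_S$, and the empty product is $1$.
\end{lemma}

\begin{proof}
Say that a positive process $Z$ has rate $q$ if its drift is $qZ\,d\sigma$. By \eqref{skew}, $|Y|^p$ has rate $\Phi(p)-p(F(|Y|)-a)$, where $\Phi(p)=p(p-2-2\gamma)/2$. By \eqref{cosine} and Lemma \ref{test}, $|v|G(c)$ has rate at most $\gamma+\frac12+g$, and it has zero covariation with $|Y|$. Consider the processes
\[
Z^0=|Y|^\lambda,\qquad Z^1=|Y|^{\lambda-1}|v|G(c),\qquad Z^k=|Y|^{\lambda-k}e^{a(2-k)\sigma}\quad(2\le k\le n).
\]
Up to an error of at most $(\lambda+n)|F(|Y|)-a|$, their rates are bounded respectively by
\begin{align*}
\Phi(\lambda)&=-\gamma-\gamma^2/2,\\
\Phi(\lambda-1)+\gamma+\tfrac12+g&=g-\gamma^2/2,\\
\Phi(\lambda-k)+a(2-k)&=(k-2)(k/2-a)-\gamma-\gamma^2/2.
\end{align*}
Since $k\le n<2a$, all of these are at most $-2\mu$, where $\mu=(\gamma^2/2-g)/2>0$.

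Once $\tau$ and $K$ are chosen, we will take $r_2$ so small that $(\lambda+n)|F-a|\le\mu$ on $[0,e^Kr_2]$. Then each $e^{\mu\sigma}Z^k$, stopped at $S$, is a bounded supermartingale. Use \eqref{sing} for $k\ge2$. For $k=1$, use $G\ge1$ and $s_1\le\sum_i|J_Se_i|$, where $(e_i)$ is the standard basis. We obtain
\[
\sum_{k=0}^n\E\bigl[L^{\lambda-k}s_1\cdots s_k;\ \sigma_S=\tau\bigr]\le n(1+\|G\|_\infty)e^{-\mu\tau}.
\]
Fix $\tau$ so that this is at most $\eta/2$. On $\{\sigma_S<\tau\}$, each of the $n+1$ integrands is at most $e^{(\lambda+n)K+a\tau}$. By \eqref{skew}, for $K>(n+\|F\|_\infty)\tau$,
\[
\P[\sigma_S<\tau]\le2\exp\Bigl\{-\frac{(K-(n+\|F\|_\infty)\tau)^2}{2\tau}\Bigr\}.
\]
So this event contributes at most $\eta/2$ when $K$ is large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{escape}]
Let $C_1=(5/4)^\lambda(6\sqrt n)^n$, and take $\tau,K,r_2$ from Lemma \ref{moment} with $\eta=1/(2C_1)$. Take $\rho_0,r_1$ from Lemma \ref{linear} with $\eta=e^{-K}/2$ and $M=a\tau$. Put $r_0=r_1\wedge r_2$, and fix $\rho\in(0,\rho_0]$ with $\rho(e^{a\tau+K}+1)\le1/4$. Write $U(x)$ for the closed ball with centre $x$ and radius $\rho|x|$.

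We first cover the image of $U(x)$ after one step, for $0<|x|\le r_0$. By Lemma \ref{linear}, this image lies within distance $\rho|Y_S|/2$ of the ellipsoid
\[
\mathcal E=\{Y_S+J_Sv:\ |v|\le\rho|x|\}.
\]
Let $x_1,\dots,x_N$ be the points of the lattice $Y_S+\frac{\rho|Y_S|}{2\sqrt n}\mathbb Z^n$ which lie within distance $\rho|Y_S|/4$ of $\mathcal E$. Every point of $\mathcal E$ is within distance $\rho|Y_S|/4$ of one of them. By the choice of $\rho$, we have $\frac34|Y_S|\le|x_i|\le\frac54|Y_S|$. Consequently
\begin{equation}\label{cover}
\psi_{0,S}(U(x))\subset\bigcup_{i=1}^NU(x_i).
\end{equation}
The lattice cubes centred at the $x_i$ have disjoint interiors, and lie in a box with side lengths $2\rho|x|s_j+\rho|Y_S|$. Comparing volumes,
\[
N\le(6\sqrt n)^n\prod_{j=1}^n\max\{1,s_j/L\}\le(6\sqrt n)^n\sum_{k=0}^nL^{-k}s_1\cdots s_k.
\]
Lemma \ref{moment} now gives
\begin{equation}\label{half}
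\E\Bigl[\sum_{i=1}^N|x_i|^\lambda\Bigr]\le\frac12|x|^\lambda .
\end{equation}

Next we iterate this covering. By treating one dyadic shell at a time, cover $\{0<|y|\le\varepsilon\}$ by countably many balls $U(x)$ whose centres satisfy $\sum|x|^\lambda\le C_2\varepsilon^\lambda$, with $C_2$ independent of $\varepsilon$. The pairs $(0,x)$ are the roots of a forest. Call a node $(t,x)$ \emph{large} if $|x|\ge r':=e^{-K}r/2$. Large nodes have no children. From any other node $(t,x)$, run a step starting at time $t$, and let its children be the pairs $(t+S,x_i)$ constructed above.

Label the nodes by finite sequences of integers. The time of the node with a given label is a stopping time, taken to be infinite if the node is absent, and its position is known at that time. By the strong Markov property and \eqref{half}, the expected sum of $|x|^\lambda$ over generation $j$ is at most $2^{-j}C_2\varepsilon^\lambda$. No independence between different nodes is needed here. Hence
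\begin{equation}\label{large}
\P[\text{there is a large node}]\le2C_2(\varepsilon/r')^\lambda .
\end{equation}

Finally, suppose that there is no large node, and that the solution from some $0<|y|\le\varepsilon$ first has norm $r$ at a time $t_*<\zeta^{0,y}$. By \eqref{cover}, there is an infinite line of descent $(t_j,z_j)$ with $\psi_{0,t_j}(y)\in U(z_j)$. During each of its steps, Lemma \ref{linear} gives $|\psi_{0,t}(y)|\le\frac32e^K|z_j|<r$. So $t_j<t_*$ for every $j$. The solution is bounded away from $0$ on $[0,t_*]$, and hence so are the $z_j$. This is impossible, since steps do not accumulate. The proposition therefore follows from \eqref{large}.
\end{proof}

\section{Proof of Theorem \ref{hit}.}\label{sec-hit}

We no longer assume \eqref{cond}. All steps in this section have $K=1$. The following proposition measures what is gained by following the outer one of two nearby solutions.

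\begin{proposition}\label{gain}
There are $p_n>0$ satisfying \eqref{rate} with the following property. If $a\le n/2+p_n$, there are $\tau,r,\kappa>0$ and $\rho\in(0,1)$ such that, whenever $0<|x|\le r$ and $|x'-x|=\rho|x|$, the solutions $Y=\psi_{0,\cdot}(x)$ and $Y'=\psi_{0,\cdot}(x')$ survive the step from $x$, have norm at most $6|x|$ at its end, and satisfy
\begin{equation}\label{gain-eq}
\E\bigl[\max\{|Y_S|^2,|Y'_S|^2\}\bigr]\ge|x|^2+\kappa\,\E[S].
\end{equation}
\end{proposition}

Let $q_n(\tau)$ be the infimum of the probability that the process $c$ in \eqref{cosine} is at least $1/2$ at clock time $\tau$. The infimum is taken over all $\theta_0$, all $v_0\ne0$ and all $a\in[n/2,n/2+1]$. Note that $a\le n$ in this range.

\begin{lemma}\label{flip}
\begin{enumerate}
\item[(a)] For every $n\ge2$, $q_n(1/(20n))>0$.
\item[(b)] For every $\eta>0$ there is $\ell>0$ such that
\[
\liminf_{n\to\infty}\frac1n\log q_n(\ell/n)\ge-\frac12\log\frac e2-\eta .
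\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{flip}-(a)]
At clock time $1/(20n)$ we have $\|J-I\|\le e^{1/20}-1<1/10$. So $\theta\cdot v_0\ge\frac34|v_0|$ implies $c\ge1/2$. The former event has probability bounded below, because for $n\ge2$ the heat kernel of the sphere at a fixed positive time is bounded below.
\end{proof}

\begin{proof}[Proof of Lemma \ref{flip}-(b)]
We use the change of measure behind the Freidlin--Wentzell lower bound \cite{FW}. Let $z_s$ be the value of $c$ at clock time $s/n$. For a Brownian motion $\hat\beta$,
\[
dz=f_n(z)\,ds+n^{-1/2}\sqrt{1-z^2}\,d\hat\beta,\qquad f_n(z)=-z\,m(z)/n.
\]
As $n\to\infty$, $f_n$ converges to $f(z)=z(\frac12-z^2)$, uniformly in $z\in[-1,1]$ and in the allowed values of $a$.

Let $H=[-1/\sqrt2,0]$. Fix a Lipschitz function $0\le\chi\le1$ which equals $1$ on $H$ and vanishes outside $[-0.8,0.1]$. For $\epsilon>0$, define the Lipschitz function $u=2|f|\mathbf 1_H+\epsilon\chi$. Then $f+u$ is positive on $[-1,1/\sqrt2)$ and negative on $(1/\sqrt2,1]$. So there is $\ell$ such that every solution of $\dot y=f(y)+u(y)$ with $y_0\in[-1,1]$ has $y_\ell>0.6$. We have $u^2/(f+u)\le4|f|+2\epsilon$ on $H$, and $u^2/(f+u)\le\epsilon$ on the rest of $[-0.8,0.1]$. Each solution is monotone, and therefore
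\begin{align*}
\int_0^\ell\frac{u(y_s)^2}{2(1-y_s^2)}\,ds&\le\int_{-0.8}^{0.1}\frac{u(y)^2\,dy}{2(1-y^2)(f(y)+u(y))}\\
&\le\int_H\frac{2|f(y)|}{1-y^2}\,dy+3\epsilon=\frac12\log\frac e2+3\epsilon .
\end{align*}

By Girsanov's theorem there is an equivalent measure $\mathbb Q$ under which $z$ has drift $f_n+u$ on $[0,\ell]$, and
\[
\frac1n\log\frac{d\P}{d\mathbb Q}=-\frac1{\sqrt n}\int_0^\ell\frac{u(z_s)}{\sqrt{1-z_s^2}}\,d\tilde\beta_s-\int_0^\ell\frac{u(z_s)^2}{2(1-z_s^2)}\,ds .
\]
Here $\tilde\beta$ is a $\mathbb Q$-Brownian motion, and both integrands are bounded Lipschitz functions of $z_s$. Take $y_0=z_0$. By Gronwall's inequality, $\sup_{s\le\ell}|z_s-y_s|\to0$ in $\mathbb Q$-probability, uniformly in $z_0$ and $a$. So for large $n$, with $\mathbb Q$-probability at least $1/2$, we have both $z_\ell\ge1/2$ and $\frac1n\log\frac{d\P}{d\mathbb Q}\ge-\frac12\log\frac e2-4\epsilon$. Taking $\epsilon=\eta/4$ proves the claim.
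\end{proof}

\begin{proof}[Proof of Proposition \ref{gain}]
Let $0<\tau\le1/10$, so that $S\le\tau e^2|x|^2\le|x|^2$. Let $\rho$ be the constant $\rho_0$ of Lemma \ref{linear} for $K=1$, $M=n\tau$ and $\eta=e^{-n\tau}/4$. It depends only on $n\tau$. Put
\[
p(n,\tau)=\frac{1}{16}\,e^{-n\tau-1}\rho\,q_n(\tau),\qquad p_n=\frac12\sup_{0<\tau\le1/10}p(n,\tau).
\]
By Lemma \ref{flip}-(a), $0<p_n<1$. Taking $\tau=\ell/n$ in Lemma \ref{flip}-(b) gives \eqref{rate}.

Let $a\le n/2+p_n$, and fix $\tau$ with $p:=p(n,\tau)\ge p_n$. Since $a\tau\le n\tau$, Lemma \ref{linear} applies for small $r$. It shows that both solutions survive the step, and that their norms are at most $\frac54e|x|\le6|x|$. By It\^o's formula,
\begin{equation}\label{square}
\E|Y_S|^2=|x|^2+\E\int_0^S\bigl(n-2F(|Y_t|)\bigr)dt .
\end{equation}
If $a<n/2$, this already gives \eqref{gain-eq} for small $r$, with $\kappa=n/2-a$.

Suppose now that $n/2\le a\le n/2+p$. Decrease $r$ so that $|F-a|\le p/2$ on $[0,er]$. During the step, the drift of $\log|Y|$ in \eqref{skew} is at most $3$ in absolute value. By Doob's inequality, $\P[\sigma_S<\tau]\le\tau/(1-3\tau)^2\le1/2$. Take $v_0=D_0=x'-x$. The event $\{\sigma_S=\tau\}$ depends only on $|Y|$, while in the clock $\sigma$ the process $c$ depends only on $\theta$. So the event
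\[
E=\{\sigma_S=\tau,\ c_S\ge1/2\}
\]
has probability at least $q_n(\tau)/2$. On $E$, Lemma \ref{linear} and \eqref{sing} give
\[
|Y'_S|^2-|Y_S|^2\ge2Y_S\cdot D_S\ge2|Y_S|\Bigl(\frac12|J_SD_0|-\eta|D_0|\Bigr)\ge\frac12e^{-n\tau-1}\rho|x|^2 .
\]
Thus $\E(|Y'_S|^2-|Y_S|^2)^+\ge4p|x|^2\ge4p\,\E[S]$. By \eqref{square}, $\E|Y_S|^2\ge|x|^2-3p\,\E[S]$. Adding these bounds proves \eqref{gain-eq} with $\kappa=p$.
\end{proof}

\begin{remark}
For $n=1$, the cosine $c$ is constant and Lemma \ref{flip}-(a) fails. This is why the critical value on the line is exactly $1/2$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{hit}]
Take $p_n,\tau,r,\kappa,\rho$ from Proposition \ref{gain}. We first show that $\R^n\setminus\{0\}$ hits the origin with positive probability. Suppose not. A solution of \eqref{forward} which reaches $0$ is alive at some rational time, so by stationarity of the increments of $B$, almost surely $T^{s,x}=\infty$ for all $s$ and $x$. Apply this to the drivers \eqref{reversal} with $T\in\mathbb N$. We find that almost surely, for all $s\le t$ and $z\ne0$, there is a unique point $y=\psi_{s,t}^{-1}(z)\ne0$ with $\zeta^{s,y}>t$ and $\psi_{s,t}(y)=z$. This point is continuous in $(s,t,z)$.

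This lets us find neighbours. Suppose that $\zeta^{s,y}>t$, and put $x=\psi_{s,t}(y)$. Let $(u_0,1]$ be the largest such subinterval of $(0,1]$ on which $\zeta^{s,uy}>t$. Then either $u_0=0$ or $\zeta^{s,u_0y}\le t$. If $\psi_{s,t}(uy)$ had a limit point $z\ne0$ as $u\downarrow u_0$, we would have $u_0y=\psi_{s,t}^{-1}(z)$, which is impossible in both cases. Being bounded, $\psi_{s,t}(uy)$ therefore tends to $0$. Since $\rho<1$, there is a largest $u\in(u_0,1)$ with
\[
|\psi_{s,t}(uy)-x|=\rho|x|.
\]
We call $\psi_{s,t}(uy)$ the \emph{neighbour} of $x$. It is a measurable function of $s,t,y$ and of $B$ up to time $t$.

Fix $\varepsilon\in(0,r)$. We construct stopping times $t_k$ and points $X_k$ with $|X_k|\ge\varepsilon$. Each comes with a representation, known at time $t_k$, of the form
\begin{equation}\label{rep}
X_k=\psi_{s,t_k}(y),\qquad 0\le s\le t_k,\quad 0<|y|\le\varepsilon .
\end{equation}
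Start with $t_0=0$ and $X_0=\varepsilon e_1$. If $|X_k|<r$, run a step from $X_k$ at time $t_k$, and let $t_{k+1}$ be the time at which it ends. Flow both $X_k$ and its neighbour until $t_{k+1}$, and let $X_{k+1}$ be the image of larger norm, choosing the first in case of a tie. If this norm is less than $\varepsilon$, restart by setting $X_{k+1}=\varepsilon e_1$ instead. In each case \eqref{rep} is preserved. Stop at the first index $N$ with $|X_N|\ge r$.

Restarting only increases the norm. By Proposition \ref{gain} and the strong Markov property, $|X_{k\wedge N}|^2-\kappa\,t_{k\wedge N}$ is a submartingale, and $|X_{k\wedge N}|\le6r$. Hence $\E[t_{k\wedge N}]\le36r^2/\kappa$ for every $k$. Since steps do not accumulate, $t_k\to\infty$ on $\{N=\infty\}$. It follows that $N<\infty$ almost surely, and that
\[
\P[t_N\le T_0]\ge1/2,\qquad\text{where }T_0=72r^2/\kappa .
\]
Now consider the random variable
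\[
\Xi=\min\bigl\{|\psi_{s,t}^{-1}(z)|:\ 0\le s\le t\le T_0,\ r\le|z|\le6r\bigr\}.
\]
It does not depend on $\varepsilon$, and it is almost surely positive by compactness. But \eqref{rep} shows that $\Xi\le\varepsilon$ on $\{t_N\le T_0\}$. So $\P[\Xi\le\varepsilon]\ge1/2$ for all $\varepsilon\in(0,r)$, a contradiction. Therefore $\R^n\setminus\{0\}$ hits the origin with positive probability.

It remains to pass to a given nonempty open set $A$. Let
\[
A_1=\{\varphi_{0,1}(x):\ x\in A,\ T^{0,x}>1\},
\]
which is a random open set. Any $z\ne0$ can be joined to $A$ by a smooth path in $\R^n\setminus\{0\}$, and this path solves \eqref{backward} on $[0,1]$ for a suitable continuous driver. By continuity in the driver and the full support of Wiener measure, $\P[\zeta^{0,z}>1,\ \psi_{0,1}(z)\in A]>0$. By time reversal, $\P[z\in A_1]>0$. So there is a deterministic open ball $V_z\ni z$ with $\P[V_z\subset A_1]>0$.

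Countably many of the balls $V_z$ cover $\R^n\setminus\{0\}$. By the first part of the proof, for one of them the event that $T^{1,x}<\infty$ for some $x\in V_z$ has positive probability. This event is independent of $\{V_z\subset A_1\}$, and when both occur, $A$ hits the origin.
\end{proof}

\end{document}
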